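% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads
\define\dist{\operatorname{dist}}
\define\diam{\operatorname{diam}}
\topmatter
\title
Sets of recurrent and rigid directions \\ for infinite measure preserving actions of lattices
\endtitle

\abstract
We prove that every $G_\delta$-subset of the projective space $P(\Bbb R^d)$, $d\ge 2$, is the set of recurrent directions of a rank-one free infinite measure preserving $\Bbb Z^d$-action.
This settles a question of A.~Johnson and A.~{\c S}ahin, which had been answered in part by A.~Danilenko.
Two natural extensions of this theorem are shown to be false.
First, the set of rigid directions of a $\Bbb Z^d$-action is either the whole of $P(\Bbb R^d)$ or a null set.
Second, for each non-Abelian nilpotent lattice there is an invariant open set of directions which is not the recurrence set of any action.
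We also construct an action of the discrete Heisenberg group whose evenly recurrent directions differ from the recurrent directions of the induced action.
\endabstract
\endtopmatter

\document

\head 0. Introduction
\endhead

A line in $\Bbb R^d$ need not contain any nonzero point of $\Bbb Z^d$, but it always passes arbitrarily close to such points.
Since Milnor's work on directional entropy \cite{Mi}, this has been used to define dynamical properties of a $\Bbb Z^d$-action along arbitrary lines.
For actions preserving an infinite measure, the most basic property is recurrence.
Johnson and {\c S}ahin \cite{JoSa} introduced the set $\Cal R(T)\subset P(\Bbb R^d)$ of recurrent directions of such an action $T$ and proved that it is a $G_\delta$.
They asked, for $d=2$, whether every $G_\delta$ occurs in this way.

The best earlier result known to us is due to Danilenko \cite{Da2, Theorem~4.2}\footnote{Statements and problems from \cite{Da2} are numbered as in the arXiv version of that paper.}: if $\Delta$ is a $G_\delta$ and $D\subset\Delta$ is countable, then $D\subset\Cal R(T)\subset\Delta$ for some rank-one action $T$.
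This realizes the countable $G_\delta$-sets.
It gives no control over $\Delta\setminus D$, and the cases of an arc and of the complement of a point were left open \cite{Da2, \S7, Problem~(1)}.
We answer the question in full, in all dimensions.
\roster
\item"---"
{\it Every} $G_\delta$-subset of $P(\Bbb R^d)$, $d\ge2$, equals $\Cal R(T)$ for a rank-one free infinite measure preserving $\Bbb Z^d$-action $T$ (Theorem~3.2).
\endroster
Thus the recurrence sets of $\Bbb Z^d$-actions are exactly the $G_\delta$-sets.
Rank-one actions suffice to produce all of them, which answers \cite{Da2, \S7, Problem~(2)} for these sets.

Danilenko posed the realization problem also for the set $\Cal Ri(T)$ of rigid directions, and for lattices $\Gamma$ in simply connected nilpotent Lie groups $G$, where a direction is a line in the Lie algebra $\goth g$.
He showed that all these sets are $\Gamma$-invariant $G_\delta$-sets.
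We find further obstructions in both cases.
\roster
\item"---"
For each measure preserving $\Bbb Z^d$-action $T$, either $\Cal Ri(T)=P(\Bbb R^d)$ or $\Cal Ri(T)$ has measure zero (Theorem~4.1).
In particular, neither a proper arc of $P(\Bbb R^2)$ nor the complement of a point is a rigidity set.
\item"---"
If $G$ is not Abelian, there is a central line $\theta_c\subset\goth g$ such that $P(\goth g)\setminus\{\theta_c\}$ is not a recurrence set (Theorem~5.2).
Hence Theorem~3.2 extends to no non-Abelian nilpotent lattice.
\endroster
As an application of Theorem~3.2, we answer \cite{Da2, \S7, Problem~(3)} in the negative.
\roster
\item"---"
There is an ergodic action $T$ of $H_3(\Bbb Z)$ whose set $\Cal E\Cal R(T)$ of evenly recurrent directions differs from the recurrence set of the induced $H_3(\Bbb R)$-action (Theorem~5.4).
\endroster

The actions in Theorem~3.2 are built by the $(C,F)$-construction, as in \cite{Da2}.
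The new ingredient is a supply of finite subsets of $\Bbb Z^d$ which collapse when projected along any direction from one compact set, and remain almost entirely separated when projected along any direction from another.
In the plane we obtain them from a discrete form of the classical ``Venetian blind'' construction of geometric measure theory.
A continuous analogue of the planar case is Talagrand's theorem \cite{Ta} that the lengths of the projections of a planar compact set can form any nonnegative upper semicontinuous function.
For $d\ge3$ our blinds affect a whole hyperplane of directions at once.
We make the unwanted part of these hyperplanes negligible by means of Falconer's Nikodym sets \cite{Fa}.

Section~1 contains the definitions.
The finite sets are constructed in Section~2, and the main theorem is deduced in Section~3.
Rigidity is treated in Section~4 and non-Abelian lattices in Section~5.
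In Section~6 we list what remains open.

\head 1. Recurrence and rigidity along directions
\endhead

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\goth g$, and let $\Gamma$ be a lattice in $G$.
We write $g\cdot\theta$ for the adjoint action of $G$ on the space $P(\goth g)$ of lines in $\goth g$.
Let $\dist$ be a compatible right-invariant metric on $G$; for $G=\Bbb R^d$ we take the Euclidean one.
For $\theta\in P(\goth g)$ and $\epsilon>0$, put
$$
\Gamma_\epsilon(\theta):=\{\gamma\in\Gamma\setminus\{1\}\mid \dist(\gamma,\exp(\theta))<\epsilon\}.
$$
Let $T$ be a measure preserving action of $\Gamma$ on a standard $\sigma$-finite measure space $(X,\mu)$.

\definition{Definition 1.1 (\cite{JoSa}, \cite{Da2})}
\roster
\item"(i)"
$T$ is {\it recurrent along} $\theta$ if, whenever $\epsilon>0$ and $\mu(A)>0$, some $\gamma\in\Gamma_\epsilon(\theta)$ satisfies $\mu(A\cap T_\gamma A)>0$.
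\item"(ii)"
$T$ is {\it rigid along} $\theta$ if there are $\gamma_n\to\infty$ in $\Gamma$ such that $\dist(\gamma_n,\exp(\theta))\to0$ and $\mu(A\triangle T_{\gamma_n}A)\to0$ for all $A$ of finite measure.
\endroster
\enddefinition

The corresponding sets of lines are denoted by $\Cal R(T)$ and $\Cal Ri(T)$.
The largest $G$-invariant subset of $\Cal R(T)$ is denoted by $\Cal E\Cal R(T)$.
Let $\widetilde T$ be the $G$-action induced from $T$, and let $\Cal R(\widetilde T)$ be the set of $\theta$ for which the flow $(\widetilde T_g)_{g\in\exp(\theta)}$ is conservative.
By \cite{JoSa} and \cite{Da2, Theorem~2.1},
$$
\Cal R(\widetilde T)=\Cal R(T)\quad\text{if $G$ is Abelian.}\tag1-1
$$

Let $H$ be a Euclidean space.
The line spanned by $v\ne0$ is denoted by $[v]$.
We equip $P(H)$ with the rotation invariant probability measure $\lambda_H$ and with the metric $\varrho$ given by the sine of the angle between two lines.
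Thus
$$
\dist(v,\theta)=|v|\,\varrho([v],\theta).\tag1-2
$$
The open $\varrho$-ball with center $\theta$ and radius $r$ is $B(\theta,r)$.

In Sections~2--4 we have $\Gamma=\Bbb Z^d$ with $d\ge2$, and we write $P:=P(\Bbb R^d)$.
A {\it hyperplane} in $P$ is a set $P(H)$ with $\dim H=d-1$.
For $d=2$ this is a single point.

\head 2. Finite subsets of $\Bbb Z^d$ with prescribed projections
\endhead

\definition{Definition 2.1}
A finite set $C\subset\Bbb Z^d$ is called
\roster
\item"(i)" {\it $R$-separated} if $|c-c'|\ge R$ for all distinct $c,c'\in C$;
\item"(ii)" {\it $(\theta,R)$-sparse} if $\dist(c-c',\theta)\ge R$ for all distinct $c,c'\in C$;
\item"(iii)" {\it $(\theta,\epsilon)$-crowded} if each $(\theta,\epsilon)$-sparse subset of $C$ has at most $\epsilon\#C$ elements.
\endroster
\enddefinition

These properties are invariant under translations.
A disjoint union of $(\theta,\epsilon)$-crowded sets is $(\theta,\epsilon)$-crowded.
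The aim of this section is to prove the following statement.

\proclaim{Proposition 2.2}
Let $K$ and $L$ be disjoint compact subsets of $P$ with $K\ne\emptyset$.
Let $0<\epsilon<1$ and $R>0$.
Then there is a nonempty finite $R$-separated set $C\subset\Bbb Z^d$ such that
\roster
\item"\rom{(i)}" $C$ is $(\theta,\epsilon)$-crowded for each $\theta\in K$;
\item"\rom{(ii)}" for each $\theta\in L$, the set $C$ has a $(\theta,R)$-sparse subset with at least $(1-\epsilon)\#C$ elements.
\endroster
\endproclaim

We begin with the discrete Venetian blind.
It is the graph of a monotone function whose slope at scale $2^j$ varies slowly with $j$.

\proclaim{Lemma 2.3}
Let $k\ge 1$ be an integer and $N:=2^{2k+1}$.
There is a nondecreasing function $\psi:\{0,\dots,N-1\}\to\Bbb Z$ such that, for each $s\in[1,2]$, the set $\{\psi(n)-sn\mid 0\le n<N\}$ is covered by at most $4N/k$ closed intervals of length $1$.
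\endproclaim

\demo{Proof}
Put $b_j:=\lfloor j2^j/k\rfloor$ for $0\le j\le 2k$.
If $n=\sum_jn_j2^j$ is the binary expansion of $n$, let $\psi(n):=\sum_jn_jb_j$.
Since $b_{j+1}\ge2b_j\ge0$, we have $b_j\ge\sum_{i<j}b_i$ for all $j$.
Each increment $\psi(n+1)-\psi(n)$ has the form $b_j-\sum_{i<j}b_i$, so $\psi$ is nondecreasing.

Given $s$, let $l:=\lfloor sk\rfloor$, so that $k\le l\le 2k$.
For $j\le l$,
$$
0\le s2^j-b_j\le 1+2^j(l+1-j)/k.
$$
The sum of these bounds over $j\le l$ is at most $l+1+2^{l+2}/k$.
Hence, once the digits $n_j$ with $j>l$ are fixed, $\psi(n)-sn$ stays in an interval of this length.
There are $2^{-l-1}N$ ways to fix these digits.
So the number of unit intervals needed is at most
$$
2^{-l-1}N\bigg(l+2+\frac{2^{l+2}}k\bigg)\le\frac{2N}l+\frac{2N}k\le\frac{4N}k,
$$
where we used $l(l+2)\le2^{l+2}$.
\qed
\enddemo

Let $V\subset P$ be open.
We call a set $W\subset P$ {\it $V$-admissible} if for all $\epsilon,R>0$ there is a nonempty finite $R$-separated set $C\subset\Bbb Z^d$ which is $(\theta,\epsilon)$-crowded for all $\theta\in W$ and $(\theta,R)$-sparse for all $\theta\notin V$.
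It is essential that $W$ does not shrink as $R$ grows.

\proclaim{Lemma 2.4}
Let $K$ be compact and $V$ open.
If each point of $K$ lies on a hyperplane contained in $V$, then $K$ is $V$-admissible.
\endproclaim

\demo{Proof}
By compactness it is enough to prove the following two claims.

(A) {\it The union of two $V$-admissible sets $W_1$ and $W_2$ is $V$-admissible.}
Choose $C_1$ for $W_1$ with parameters $\epsilon$ and $R$.
Then choose $C_2$ for $W_2$ with parameters $\epsilon$ and $R+\diam C_1$.
By the triangle inequality, $C:=C_1+C_2$ is $R$-separated, and it is $(\theta,R)$-sparse for $\theta\notin V$.
It is a disjoint union of translates of $C_1$, and also a disjoint union of translates of $C_2$.
Hence it is $(\theta,\epsilon)$-crowded for $\theta\in W_1\cup W_2$.

(B) {\it If $\theta_0$ lies on a hyperplane $P(H)\subset V$, then $\theta_0$ has a $V$-admissible neighborhood.}
Given a basis $e_1,\dots,e_d$ of $\Bbb R^d$, we write vectors in this basis as $(x,y,z)$ with $x,y\in\Bbb R$ and $z\in\Bbb R^{d-2}$.
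Consider the compact sets
$$
Z:=\{[(x,y,z)]\mid xy\ge0\},\qquad
W:=\{[(1,s,w)]\mid 1\le s\le2,\ |w|_\infty\le1\}.
$$
We first choose the basis so that $Z\subset V$ and $\theta_0$ is an interior point of $W$.
Take a basis $h_1,h_3,\dots,h_d$ of $H$ with $h_1\in\theta_0$, and a vector $h_2\notin H$.
For $t>0$, let
$$
e_1:=h_1-3th_2,\qquad e_2:=h_1+2th_2,\qquad e_i:=h_i\ \text{ for }i\ge3.
$$
Then $\theta_0=[(1,3/2,0)]$.
Moreover, $xe_1+ye_2=(x+y)h_1+t(2y-3x)h_2$, and $|2y-3x|\le3|x+y|$ when $xy\ge0$.
Hence $Z\subset V$ if $t$ is small.
Both required properties survive a small perturbation of the basis, and multiplication of all $e_i$ by the same number.
We may therefore assume that $e_1,\dots,e_d\in\Bbb Z^d$.

We claim that $W$ is $V$-admissible.
Given $\epsilon$ and $R$, take an integer $M\ge R$ such that $M\varrho(\theta',\theta)\ge R$ for all $\theta'\in Z$ and $\theta\notin V$.
Let $\kappa:=\sum_i|e_i|$.
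Take an integer $Q>\kappa M/\epsilon$, and then an integer $k\ge4\cdot3^{d-2}Q^{d-1}/\epsilon$.
With $N$ and $\psi$ from Lemma~2.3, put
$$
C:=\big\{M(n,\psi(n),z)\mid n\in\{0,\dots,N-1\},\ z\in\{0,\dots,N-1\}^{d-2}\big\}.
$$
Then $\#C=N^{d-1}$, and $C\subset M\Bbb Z^d$ is $M$-separated.
Since $\psi$ is nondecreasing, $[c-c']\in Z$ for all distinct $c,c'\in C$.
By \thetag{1-2}, $C$ is $(\theta,R)$-sparse for each $\theta\notin V$.

Now let $\theta=[(1,s,w)]\in W$.
The linear map $\ell(x,y,z):=(y-sx,z-xw)\in\Bbb R^{d-1}$ satisfies $\dist(v,\theta)\le\kappa|\ell(v)|_\infty$.
We have
$$
M^{-1}\ell(C)\subset\{\psi(n)-sn\mid 0\le n<N\}\times[-N,2N]^{d-2}.
$$
By Lemma~2.3, $\ell(C)$ is covered by at most $(4N/k)(3N)^{d-2}Q^{d-1}\le\epsilon\#C$ cubes of side $M/Q$.
If $\ell(c)$ and $\ell(c')$ lie in the same cube, then $\dist(c-c',\theta)<\epsilon$.
Thus $C$ is $(\theta,\epsilon)$-crowded.
\qed
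\enddemo

For $d=2$, Proposition~2.2 follows at once by taking $V=P\setminus L$.
For $d\ge3$ it may happen that every hyperplane meets $L$.
To handle this we use the following result.

\proclaim{Theorem 2.5 (Falconer \cite{Fa}; see also \cite{Ch--Ke, \S5})}
For each $n\ge2$ there is a Lebesgue null set $E\subset\Bbb R^n$ such that every $x\in\Bbb R^n$ lies on an affine hyperplane $Y$ with $Y\setminus\{x\}\subset E$.
\endproclaim

\proclaim{Lemma 2.6}
Let $r>0$ and $0<\epsilon<1$.
There are open sets $O_1,\dots,O_q\subset P$, $q\ge1$, such that
\roster
\item"\rom{(i)}" each $\theta\in P$ belongs to $O_i$ for at most $\epsilon q$ values of $i$;
\item"\rom{(ii)}" for every $i$, each $\theta\in P$ lies on a hyperplane contained in $O_i\cup B(\theta,r)$.
\endroster
\endproclaim

\demo{Proof}
There is a null set $E\subset P$ such that each $\theta\in P$ lies on a hyperplane contained in $E\cup\{\theta\}$.
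Indeed, for $d=2$ take $E=\emptyset$.
For $d\ge3$ apply Theorem~2.5 in an affine chart and add the hyperplane at infinity.

Let $O\supset E$ be an open set of measure less than $\epsilon$, and put
$$
O^m:=\{\theta\mid\varrho(\theta,P\setminus O)>1/m\}.
$$
Let $P_m$ be the set of $\theta$ lying on a hyperplane $Y$ with $Y\setminus B(\theta,r)\subset O^m$.
The set $Y\setminus B(\theta,r)$ is compact.
Hence the increasing sets $P_m$ cover $P$.
They are open, as one sees by applying a small rotation to $\theta$ and $Y$.
Fix $m$ with $P_m=P$.

Take a continuous function $\phi$ on $P$ with $1_{O^m}\le\phi\le1_O$.
The functions $\sigma\mapsto\phi(\sigma^{-1}\theta)$, $\theta\in P$, form a bounded equicontinuous family on $SO(d)$.
The Haar integral of each of them equals $\int\phi\,d\lambda_{\Bbb R^d}<\epsilon$.
Approximating Haar measure weakly by averages of point masses, we find $\sigma_1,\dots,\sigma_q\in SO(d)$ such that
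$$
\frac1q\sum_{i=1}^q\phi(\sigma_i^{-1}\theta)<\epsilon\quad\text{for all }\theta\in P.
$$
The sets $O_i:=\sigma_iO^m$ have both properties.
\qed
\enddemo

\demo{Proof of Proposition 2.2}
Choose $r>0$ such that $B(\theta,r)\cap L=\emptyset$ for all $\theta\in K$.
Let $O_1,\dots,O_q$ be as in Lemma~2.6, and put $V_i:=O_i\cup(P\setminus L)$.
By Lemma~2.4, $K$ is $V_i$-admissible.
So there is a nonempty $R$-separated set $C^i$ which is $(\theta,\epsilon)$-crowded for $\theta\in K$ and $(\theta,R)$-sparse for $\theta\in L\setminus O_i$.

Let $m:=\prod_i\#C^i$.
Form a list $D_1,\dots,D_p$ in which each $C^i$ is entered $m/\#C^i$ times.
Since $P\setminus L$ is open and nonempty, there is a nonzero $v\in\Bbb Z^d$ with $[v]\notin L$.
For a large integer $M$, put
$$
C:=\bigcup_{l=1}^p(D_l+lMv).
$$
The numbers $\dist(v,\theta)$, $\theta\in L$, are bounded away from zero.
Hence, if $M$ is large enough, any two points $c,c'$ from different pieces of this union satisfy $|c-c'|\ge R$ and $\dist(c-c',\theta)\ge R$ for all $\theta\in L$.
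In particular the union is disjoint, $C$ is $R$-separated, $\#C=qm$, and (i) holds.

Given $\theta\in L$, discard the copies of those $C^i$ for which $\theta\in O_i$.
This removes at most $\epsilon qm$ points, and the remaining set is $(\theta,R)$-sparse.
\qed
\enddemo

\head 3. $(C,F)$-construction and recurrence sets of $\Bbb Z^d$-actions
\endhead

We recall the $(C,F)$-construction in the form that we need (see \cite{Da1} and \cite{Da2, \S3}).
Let $(F_n)_{n\ge0}$ be symmetric cubes and $(C_n)_{n\ge1}$ finite subsets of $\Bbb Z^d$ such that, for all $n\ge1$,
\roster
\item"(I)" $F_0=\{0\}$, $0\in C_n$ and $\#C_n>1$,
\item"(II)" the sets $F_{n-1}+c$, $c\in C_n$, are pairwise disjoint,
\item"(III)" $F_{n-1}+C_n+\{-n,\dots,n\}^d\subset F_n$ and $\#F_n\ge2\,\#F_{n-1}\#C_n$.
\endroster
The space $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$ embeds into $X_{n+1}$ by adding the first two coordinates.
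Let $X$ be the union of the $X_n$.
For $f\in F_n$, let $[f]_n$ be the set of points of $X_n$ with first coordinate $f$.
On $[f]_n$, the measure $\mu$ is the product of the uniform distributions on the sets $C_j$, $j>n$, divided by $\#C_1\cdots\#C_n$.
The transformation $T_\gamma$ adds $\gamma$ to the first coordinate of a point, regarded as a point of $X_n$ with $n$ large.

This defines a free ergodic rank-one action $T$ which preserves $\mu$, and $\mu(X)=\infty$ by (III).
We have $[f]_{n-1}=\bigsqcup_{c\in C_n}[f+c]_n$, and $T_\gamma[f]_n=[f+\gamma]_n$ if $f,f+\gamma\in F_n$.
If both $x=(0,c_{n+1},\dots)$ and $T_\gamma x=(0,c'_{n+1},\dots)$ lie in $[0]_n$, then $c_j=c_j'$ for all large $j$ and
$$
\gamma=\sum_{j>n}(c_j'-c_j).\tag3-1
$$

\proclaim{Lemma 3.1}
Let $\Delta\subset P$ be a $G_\delta$.
There are compact sets $K_n\ne\emptyset$ and $L_n$, $n\ge1$, with $K_n\cap L_n=\emptyset$, such that each $\theta\in\Delta$ lies in infinitely many $K_n$ and each $\theta\notin\Delta$ lies in all but finitely many $L_n$.
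\endproclaim

\demo{Proof}
If $\Delta=\emptyset$, take pairwise disjoint open balls $B_n$.
Let $K_n$ consist of the center of $B_n$, and let $L_n:=P\setminus B_n$.

Otherwise write $P\setminus\Delta$ as an increasing union of compact sets $D_j$.
Put $\phi_j:=\varrho(\cdot,D_j)\le 1$, with $\phi_j\equiv1$ if $D_j=\emptyset$.
For $i,j\ge1$, let
$$
K_{i,j}:=\{1/(i+1)\le\phi_j\le1/i\},\qquad L_{i,j}:=D_j\cup\{\phi_j\ge2/i\}.
$$
If $\theta\in\Delta$, then for every $j$ there is $i$ with $\theta\in K_{i,j}$.
If $\theta\notin\Delta$, then $\theta\in D_j$ for all but finitely many $j$.
For each of the remaining $j$ we have $\phi_j(\theta)>0$, and hence $\theta\in L_{i,j}$ for all large $i$.
It remains to enumerate the pairs $(i,j)$ with $K_{i,j}\ne\emptyset$.
\qed
\enddemo

We can now prove the main result.

\proclaim{Theorem 3.2}
Let $d\ge2$ and let $\Delta$ be an arbitrary $G_\delta$-subset of $P(\Bbb R^d)$.
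Then $\Delta=\Cal R(T)$ for some rank-one free infinite measure preserving action $T$ of $\Bbb Z^d$.
\endproclaim

\demo{Proof}
Take $K_n$ and $L_n$ from Lemma~3.1.
Suppose that $F_{n-1}$ has been defined, and put $R_n:=\diam F_{n-1}+1$.
Let $C_n$ be given by Proposition~2.2 for $K_n$, $L_n$, $\epsilon=2^{-n}$ and $R=R_n$.
Translate it so that $0\in C_n$.
Since a singleton is sparse and $K_n\neq\emptyset$, we have $\#C_n\ge2^n$.
Since $C_n$ is $R_n$-separated, (II) holds.
Choose a cube $F_n$ so large that (III) holds.
Let $T$ be the resulting $(C,F)$-action.

We first show that $\Delta\subset\Cal R(T)$.
Let $\theta\in\Delta$, $\epsilon>0$ and $\mu(A)>0$.
By the martingale convergence theorem, for every large $n$ there is $f\in F_{n-1}$ with
$$
\mu(A\cap[f]_{n-1})>\tfrac34\mu([f]_{n-1}).
$$
Fix such $n$ and $f$ with $\theta\in K_n$ and $2^{-n}<\epsilon$.
Let $C'$ be the set of $c\in C_n$ for which $A$ fills more than half of $[f+c]_n$.
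Then $\#C'>\frac12\#C_n$.
As $C_n$ is $(\theta,2^{-n})$-crowded, there are distinct $c,c'\in C'$ such that $\gamma:=c'-c$ satisfies $\dist(\gamma,\theta)<\epsilon$.
Both $A$ and $T_\gamma A$ fill more than half of $[f+c']_n$.
Hence $\mu(A\cap T_\gamma A)>0$.

Now let $\theta\notin\Delta$.
Choose $n$ such that $\theta\in L_j$ for all $j>n$.
For these $j$, take a $(\theta,R_j)$-sparse set $C_j'\subset C_j$ with $\#C_j'\ge(1-2^{-j})\#C_j$.
The set
$$
A:=\{0\}\times C_{n+1}'\times C_{n+2}'\times\cdots\subset[0]_n
$$
has positive measure, because $\prod_j(1-2^{-j})>0$.
Suppose that $\gamma\ne0$ and that $x,T_\gamma x\in A$ for some $x$.
Write $\gamma$ as in \thetag{3-1}, and let $m$ be the largest index with $c_m\ne c_m'$.
The sums $\sum_{n<j<m}c_j$ and $\sum_{n<j<m}c_j'$ lie in $F_{m-1}$.
Therefore
$$
\dist(\gamma,\theta)\ge\dist(c_m'-c_m,\theta)-\diam F_{m-1}\ge1.
$$
Thus $A\cap T_\gamma A=\emptyset$ for all $\gamma\in\Gamma_1(\theta)$, and $\theta\notin\Cal R(T)$.
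\qed
\enddemo

Passing to $\widetilde T$ and using \thetag{1-1}, we obtain the version for flows.

\proclaim{Corollary 3.3}
For each $G_\delta$-subset $\Delta$ of $P(\Bbb R^d)$, $d\ge2$, there is an ergodic infinite measure preserving $\Bbb R^d$-action whose restriction to a line $\theta$ is conservative if and only if $\theta\in\Delta$.
\endproclaim

\head 4. A dichotomy for rigidity sets of $\Bbb Z^d$-actions
\endhead

Danilenko's partial realization theorem holds for $\Cal Ri(T)$ as well as for $\Cal R(T)$ \cite{Da2, Remark~4.4}.
Theorem~3.2 has no such counterpart.
The reason is that if $T_\gamma$ and $T_{\gamma'}$ are close to the identity, then so is $T_{\gamma+\gamma'}$.

\proclaim{Theorem 4.1}
Let $T$ be a measure preserving action of $\Bbb Z^d$, and let $H\subset\Bbb R^d$ be a linear subspace of dimension $k\ge2$.
Then either $P(H)\subset\Cal Ri(T)$ or $\lambda_H(P(H)\cap\Cal Ri(T))=0$.
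\endproclaim

\demo{Proof}
Let $(A_i)_{i\ge1}$ be a dense sequence in the family of sets of finite positive measure, and put
$$
\|\gamma\|_0:=\sum_{i\ge1}2^{-i}\mu(A_i\triangle T_\gamma A_i)/\mu(A_i).
$$
This function is symmetric and subadditive.
We have $\|\gamma_n\|_0\to0$ if and only if $\mu(A\triangle T_{\gamma_n}A)\to0$ for all $A$ of finite measure.

Suppose that $\theta_0\in P(H)\setminus\Cal Ri(T)$.
Then there is $\delta\in(0,1)$ such that
$$
\|\gamma\|_0+\dist(\gamma,\theta_0)\ge3\delta\quad\text{for all }\gamma\ne0.
$$
Indeed, otherwise the left-hand side either tends to $0$ along a sequence going to infinity, or vanishes at some $\gamma\ne0$ and hence at all its multiples.
In both cases $\theta_0$ would be rigid.

Define another symmetric subadditive function by
$$
\|\gamma\|:=25\delta^{-1}(\|\gamma\|_0+\dist(\gamma,H)),
$$
and put
$$
\Omega(\rho,r):=\{\gamma\in\Bbb Z^d\mid\|\gamma\|\le\rho,\ |\gamma|\le r\},\qquad N(\rho,r):=\#\Omega(\rho,r).
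$$
In this proof $a\lesssim b$ means that $a\le\text{const}\cdot b$, with a constant depending only on $d$ and $\delta$.
The projections to $\theta_0^\perp$ of distinct points of $\Omega(25,r)$ are at least $\delta$ apart.
They lie within $\delta$ of the ball of radius $r$ in the $(k-1)$-dimensional space $H\cap\theta_0^\perp$.
Hence
$$
N(25,r)\lesssim r^{k-1}\quad\text{for }r\ge1.\tag4-1
$$

For $j\ge2$, let $E_j$ be the set of $\theta\in P(H)$ such that $\dist(\gamma,\theta)\le1$ for some $\gamma\in\Omega(1,2^j)$ with $|\gamma|>2^{j-1}$.
Each $\theta\in P(H)\cap\Cal Ri(T)$ lies in infinitely many $E_j$.
By the Borel--Cantelli lemma, it is enough to prove that $\sum_j\lambda_H(E_j)<\infty$.
Let $J_Q:=\{j\ge2\mid\lambda_H(E_j)\ge1/Q\}$.
We will show that
$$
\#J_Q\lesssim\sqrt Q\log Q\quad\text{for all large integers }Q.\tag4-2
$$
This gives $\sum_i2^{-i}\#J_{2^i}<\infty$, and the convergence follows.

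(A) {\it At a scale from $J_Q$, the set $\Omega(1,\cdot)$ is large and not flat.}
Let $j\in J_Q$ and $s:=2^j$.
By \thetag{1-2}, each $\gamma$ contributes to $E_j$ a set of diameter at most $4/s$.
Hence
$$
s^{k-1}\lesssim Q\,N(1,s).\tag4-3
$$

Assume in addition that $s\ge Q^3$.
For a unit vector $\xi\in H$, put $h:=\max_{\gamma\in\Omega(1,s)}|\langle\xi,\gamma\rangle|$.
If $e$ is a unit vector with $[e]\in E_j$, then $|\gamma-te|\le1$ for some $\gamma\in\Omega(1,s)$ and some $t$ with $|t|\ge s/4$.
So $|\langle\xi,e\rangle|\le4(h+1)/s$.
It follows that $1/Q\lesssim(h+1)/s$, and therefore $h\ge s/Q^2$ if $Q$ is large.

We now choose $u_1,\dots,u_k\in\Omega(1,s)$ one after another, each time applying this estimate to a vector $\xi$ orthogonal to those already chosen.
Each $u_i$ is then at distance at least $s/Q^2$ from the span of its predecessors.
The parallelepiped spanned by $u_1,\dots,u_k$ has volume at least $s^kQ^{-2k}$, and its facets have volume at most $s^{k-1}$.
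Thus
$$
\Big|\sum_{i=1}^kt_iu_i\Big|\ge sQ^{-2k}\max_i|t_i|\quad\text{for all }t_1,\dots,t_k\in\Bbb R.\tag4-4
$$

(B) {\it A covering.}
Fix $j_0\in J_Q$ and let $r:=2^{j_0}$.
By \thetag{4-1} and \thetag{4-3}, $N(25,25r)\lesssim Q\,N(1,r)$.
Hence there is $\rho\in\{1,5\}$ with
$$
N(5\rho,5\rho r)\lesssim\sqrt Q\,N(\rho,\rho r).
$$
We use Ruzsa's covering argument \cite{Ru}, choosing the centers in a particular order.
Go through $\Omega(4\rho,4\rho r)$ in order of nondecreasing Euclidean length.
Keep an element $\gamma$ if $\|\gamma-x\|>2\rho$ for all elements $x$ kept before it.
Let $S$ be the set of kept elements.
The sets $x+\Omega(\rho,\rho r)$, $x\in S$, are disjoint subsets of $\Omega(5\rho,5\rho r)$, so $\#S\lesssim\sqrt Q$.
By construction, for each $\gamma\in\Omega(4\rho,4\rho r)$ there is $x\in S$ with
$$
|x|\le|\gamma|\quad\text{and}\quad\|\gamma-x\|\le2\rho.\tag4-5
$$

(C) {\it The scales from $J_Q$ are close to lengths of elements of $S$.}
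Put $D:=5Q^{2k}$, $M:=Q^{2k^2}$ and $m:=kDM$.
Let $j\in J_Q$ be such that $s:=2^j$ satisfies $Q^3\le s\le r/m$.
We claim that
$$
s/m<|x|\le2ms\quad\text{for some }x\in S.\tag4-6
$$

Suppose that this is false.
Then for each sum $w$ of $t\le m$ elements of $\Omega(1,s)$ there is $a\in\Bbb Z^d$ with
$$
\|a\|\le2\rho\quad\text{and}\quad|a-w|\le ts/m.
$$
We check this by induction on $t$, the case $t=0$ being trivial.
Let $t<m$, let $a$ correspond to $w$, and let $u\in\Omega(1,s)$.
Then $\|a+u\|\le4\rho$ and $|a+u|\le(t+2)s\le2ms\le2r$.
Take $x\in S$ as in \thetag{4-5} for $\gamma=a+u$.
Since $|x|\le2ms$ and \thetag{4-6} fails, $|x|\le s/m$.
So $a+u-x$ serves for $w+u$.

Apply this to the sums $w_n:=D\sum_in_iu_i$, $n\in\{0,\dots,M-1\}^k$, with $u_i$ from (A).
By \thetag{4-4} these sums are at least $5s$ apart.
Hence the corresponding points $a_n$ are at least $3s$ apart.
The $M^k$ sets $a_n+\Omega(1,s)$ are therefore disjoint, and they lie in $\Omega(25,3ms)$.
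Now \thetag{4-3} and \thetag{4-1} give
$$
M^ks^{k-1}\lesssim Q\,(DMs)^{k-1}.
$$
This means that $Q^{2k^2}\lesssim Q^{2k^2-2k+1}$, which is false for large $Q$.
So \thetag{4-6} holds.

Thus each $j\in J_Q$ with $j\le j_0$ satisfies $2^j<Q^3$, or $r/m<2^j\le r$, or \thetag{4-6}.
Since $\log m\lesssim\log Q$, the number of such $j$ is $\lesssim(\#S+1)\log Q\lesssim\sqrt Q\log Q$.
As $j_0\in J_Q$ was arbitrary, \thetag{4-2} follows.
\qed
\enddemo

\head 5. Directional recurrence for actions of non-Abelian lattices
\endhead

We use the following standard facts \cite{CoGr, Chapter~5}.
The $\Bbb Q$-span of $\log\Gamma$ is a rational form of the Lie algebra $\goth g$.
If a subalgebra $\goth h$ is rational with respect to this form, then $\Gamma\cap\exp(\goth h)$ is a co-compact lattice in $\exp(\goth h)$.
The image of $\Gamma$ in $G/[G,G]$ is a lattice.

Let $H$ be the real Heisenberg group.
We identify it with its Lie algebra $\goth h=\Bbb R^2\times\Bbb R$ via the exponential map, so that
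$$
(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12\det(v,v')\big).
$$
Lebesgue measure is then a two-sided Haar measure, and $g^{-1}=-g$.
We write $|g|$ for the Euclidean norm.
Given a lattice $\Lambda\subset H$, we choose these coordinates so that $\Lambda$ projects onto $\Bbb Z^2$.
In this section the constants implied by $\lesssim$ are absolute.

\proclaim{Lemma 5.1}
Let $T$ be a measure preserving action of $\Lambda$.
Let $A$ be a set of finite measure such that $A\cap T_\gamma A=\emptyset$ for each central $\gamma\in\Lambda\setminus\{1\}$.
Then
$$
\sum_{\gamma\in\Lambda,\ |\gamma|\le r}\mu(A\cap T_\gamma A)\lesssim r^{3/2}\mu(A)\quad\text{for }r\ge1.
$$
\endproclaim

\demo{Proof}
The set $\Omega:=\{\gamma\in\Lambda\mid|\gamma|\le r\}$ is symmetric.
For $x\in A$, let $p_1(x)$ be the number of $\gamma\in\Omega$ with $T_\gamma x\in A$.
Let $p_2(x)$ be the number of pairs $(\gamma_1,\gamma_2)\in\Omega^2$ with $T_{\gamma_1}x\in A$ and $T_{\gamma_2\gamma_1}x\in A$.
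The sum to be estimated equals $\int_Ap_1\,d\mu$.
By the invariance of $\mu$ and the symmetry of $\Omega$,
$$
\int_Ap_2\,d\mu=\sum_{\gamma_1,\gamma_2\in\Omega}\mu(T_{\gamma_1}A\cap A\cap T_{\gamma_2}^{-1}A)=\int_Ap_1^2\,d\mu.
$$
In view of the Cauchy--Schwarz inequality, it suffices to prove that $p_2(x)\lesssim r^3$.

Fix $x$.
By the assumption on $A$, for each $v\in\Bbb Z^2$ there is at most one $z=z(v)$ such that $(v,z)\in\Lambda$ and $T_{(v,z)}x\in A$.
So a pair counted by $p_2(x)$ is determined by the projections $v$ of $\gamma_1$ and $w$ of $\gamma_2\gamma_1$.
Here $|v|\le r$ and $|w|\le2r$.
The central coordinates of $\gamma_1$ and $\gamma_2$ are at most $r$ in absolute value, so the group law gives
$$
|\det(w,v)-2z(w)|\le4r.
$$
For a fixed $w\ne0$ this confines $v$ to a strip of width $8r/|w|\ge4$, which leaves $\lesssim r^2/|w|$ possibilities.
For $w=0$ there are $\lesssim r^2$ possibilities.
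Summation over $|w|\le2r$ yields $p_2(x)\lesssim r^3$.
\qed
\enddemo

\proclaim{Theorem 5.2}
Let $\Gamma$ be a lattice in a non-Abelian simply connected nilpotent Lie group $G$.
There are a $3$-dimensional subalgebra $\goth h\subset\goth g$ and a line $\theta_c\subset\goth h$, central in $\goth g$, with the following property.
If $T$ is a measure preserving action of $\Gamma$ and $\theta_c\notin\Cal R(T)$, then $\Cal R(T)\cap P(\goth h)$ is a null subset of $P(\goth h)$.
In particular, the $G$-invariant open set $P(\goth g)\setminus\{\theta_c\}$ is not a recurrence set.
\endproclaim

\demo{Proof}
The last nonzero term of the lower central series of $\goth g$ is central and is spanned by brackets of rational vectors.
So there are rational vectors $\xi,\eta$ such that $[\xi,\eta]$ is nonzero and central.
Let $\theta_c$ be the line through $[\xi,\eta]$, and let $\goth h$ be the span of $\xi$, $\eta$ and $[\xi,\eta]$.
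Then $H:=\exp(\goth h)$ is a Heisenberg group, and $\Lambda:=\Gamma\cap H$ is a co-compact lattice in it.
We use the coordinates introduced above and put $U:=\{u\in H\mid|u|\le1\}$.

Write $H=H_0\Lambda$ with $H_0\subset H$ compact.
By right-invariance, $\dist(\Gamma\setminus H,H)=\dist(\Gamma\setminus H,H_0)>0$.
Hence, for all sufficiently small $\epsilon$,
$$
\Gamma_\epsilon(\theta)\subset\Lambda\cap U\exp(\theta)\quad\text{for each }\theta\in P(\goth h).\tag5-1
$$

For $\gamma\in\Lambda\setminus\{1\}$, let $\Theta_\gamma:=\{\theta\in P(\goth h)\mid\gamma\in U\exp(\theta)\}$.
If $\theta\in\Theta_\gamma$, then $\gamma=u\,(te)$ for some $u\in U$, $t\ge0$ and unit vector $e\in\theta$.
The group law gives $|\gamma|\le2(t+1)$.
Moreover,
$$
(t+\tau)e=(\tau e)u^{-1}\gamma\in UU\gamma\quad\text{for }0\le\tau\le1.
$$
The volume of $UU\gamma$ does not depend on $\gamma$.
Computing it in polar coordinates and using $\int_t^{t+1}\tau^2d\tau\ge(t+1)^2/3$, we obtain
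$$
\lambda_{\goth h}(\Theta_\gamma)\lesssim|\gamma|^{-2}.\tag5-2
$$

Suppose now that $\theta_c\notin\Cal R(T)$.
Every nontrivial central element of $\Lambda$ lies in $\Gamma_\epsilon(\theta_c)$ for all $\epsilon$.
So there is a set $A$ of finite positive measure satisfying the hypothesis of Lemma~5.1.
Summing over dyadic ranges of $|\gamma|$, we deduce from that lemma and \thetag{5-2} that
$$
\sum_{\gamma\in\Lambda\setminus\{1\}}\mu(A\cap T_\gamma A)\,\lambda_{\goth h}(\Theta_\gamma)<\infty.
$$
Therefore, for almost every $\theta\in P(\goth h)$,
$$
\sum_{\gamma\in\Lambda\cap U\exp(\theta)}\mu(A\cap T_\gamma A)<\infty.
$$
Fix such a $\theta$ with $\Gamma\cap\exp(\theta)=\{1\}$; this excludes only countably many lines.
Then the sets $\Gamma_\epsilon(\theta)$ decrease to the empty set as $\epsilon\to0$.
By \thetag{5-1}, there is $\epsilon>0$ with
$$
\sum_{\gamma\in\Gamma_\epsilon(\theta)}\mu(A\cap T_\gamma A)<\mu(A).
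$$
The set $A':=A\setminus\bigcup_{\gamma\in\Gamma_\epsilon(\theta)}T_\gamma A$ has positive measure, and $A'\cap T_\gamma A'=\emptyset$ for all $\gamma\in\Gamma_\epsilon(\theta)$.
Hence $\theta\notin\Cal R(T)$.
\qed
\enddemo

Inside an Abelian ideal there is no obstruction of this kind.

\proclaim{Proposition 5.3}
Let $\goth a$ be a rational Abelian ideal of $\goth g$ with $\dim\goth a\ge2$.
Each $\Gamma$-invariant $G_\delta$-subset $\Delta$ of $P(\goth a)$ equals $\Cal R(T)$ for a free ergodic infinite measure preserving action $T$ of $\Gamma$.
\endproclaim

\demo{Proof}
Put $G_0:=\exp(\goth a)$ and $\Gamma_0:=\Gamma\cap G_0$.
Theorem~3.2 provides a $\Gamma_0$-action $S$ with $\Cal R(S)=\Delta$.
Let $T$ be the $\Gamma$-action induced from $S$.
It is free and ergodic and preserves an infinite measure.
Its space is a disjoint union of copies of the space of $S$, indexed by $\Gamma/\Gamma_0$.
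An element outside $\Gamma_0$ moves each copy to a different one.
An element $\gamma\in\Gamma_0$ acts on the copy indexed by $\beta\Gamma_0$ as $S_{\beta^{-1}\gamma\beta}$.

It suffices to test recurrence on subsets of single copies, and then only elements of $\Gamma_0$ matter.
Consequently a line $\theta\subset\goth a$ lies in $\Cal R(T)$ if and only if $\beta^{-1}\cdot\theta\in\Cal R(S)$ for all $\beta\in\Gamma$.
This is equivalent to $\theta\in\Delta$.

If $\theta\not\subset\goth a$, then $\exp(\theta)$ embeds as a closed subgroup into $G/G_0$.
So if $\gamma=ug\in\Gamma_0$ with $g\in\exp(\theta)$ and $u$ close to $1$, then $g$ is close to $1$, and hence $\gamma=1$.
Thus $\Gamma_\epsilon(\theta)\cap\Gamma_0=\emptyset$ for small $\epsilon$, and $\theta\notin\Cal R(T)$.
\qed
\enddemo

Now let $G=H_3(\Bbb R)$ and $\Gamma=H_3(\Bbb Z)$ be the groups of upper unitriangular $3\times3$ matrices with real and integer entries respectively.
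Let $a(t)$, $b(t)$ and $c(t)$ be the elementary matrices with entry $t$ in positions $(1,2)$, $(2,3)$ and $(1,3)$.
Let $\goth a$ be the Lie algebra of $G_0:=\{a(s)c(t)\mid s,t\in\Bbb R\}$.
Then $P(\goth a)$ consists of the central line $\theta_\infty$ and the lines $\theta_t$, $t\in\Bbb R$, where $\exp(\theta_t)=\{a(s)c(ts)\mid s\in\Bbb R\}$.
We have $b(y)^{-1}\cdot\theta_t=\theta_{t+y}$.

\proclaim{Theorem 5.4}
There is a free ergodic infinite measure preserving action $T$ of $H_3(\Bbb Z)$ such that $\Cal E\Cal R(T)=\{\theta_\infty\}$, while $\theta_t\in\Cal R(\widetilde T)$ for all $t\in\Bbb R$.
\endproclaim

\demo{Proof}
The set $\Delta:=P(\goth a)\setminus\{\theta_l\mid l\in\Bbb Z\}$ is a $\Gamma$-invariant $G_\delta$.
Let $S$ and $T$ be the corresponding actions from the proof of Proposition~5.3.
Then $\Cal R(T)=\Delta$, and the largest $G$-invariant subset of $\Delta$ is $\{\theta_\infty\}$.

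By induction in stages, $\widetilde T$ is isomorphic to the $G$-action induced from the $G_0$-action $\widetilde S$.
Using the cross-section $y\mapsto b(y)$ of $G/G_0$, we realize it on $\Bbb R\times\widetilde Y$, where $\widetilde Y$ is the space of $\widetilde S$.
Then
$$
\widetilde T_g(y,w)=(y,\widetilde S_{b(y)^{-1}gb(y)}w)\quad\text{for }g\in G_0.
$$
So the flow along $\theta_t$ preserves each fiber $\{y\}\times\widetilde Y$, and acts there as $\widetilde S$ along $\theta_{t+y}$.
By \thetag{1-1}, the latter flow is conservative whenever $t+y\notin\Bbb Z$, and hence for almost every $y$.
A flow is conservative if and only if its time-one map is.
By Fubini's theorem, the time-one map of our flow has no wandering set of positive measure.
Thus $\theta_t\in\Cal R(\widetilde T)$.
\qed
\enddemo

\head 6. Open problems
\endhead

\roster
\item
Theorem~4.1 gives a necessary condition for a set to be a rigidity set, but not a description of these sets.
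Which null $G_\delta$-subsets of $P(\Bbb R^2)$ are of the form $\Cal Ri(T)$?
\item
We have no complete description of the recurrence sets of a non-Abelian lattice.
For $H_3(\Bbb Z)$, is every invariant $G_\delta$-set which contains the central line a recurrence set?
\item
The sets $\Cal R_p(T)$ of $p$-recurrent directions from \cite{Da2, \S7} lie between $\Cal Ri(T)$ and $\Cal R(T)$.
Proposition~2.2 produces pairs of points along a direction but does not guarantee longer progressions, so our proof says nothing about $p\ge2$.
Is every $G_\delta$ of the form $\Cal R_2(T)$ for a $\Bbb Z^d$-action $T$, or does a dichotomy as in Theorem~4.1 hold?
\endroster

\Refs
\widestnumber\key{Ch--Ke}

\ref\key Ch--Ke
\by A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti
\paper Small unions of affine subspaces and skeletons via Baire category
\jour Adv. Math.
\vol 328 \yr 2018 \pages 801--821
\endref

\ref\key CoGr
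\by L. Corwin and F. P. Greenleaf
\book Representations of nilpotent Lie groups and their applications. Part I
\publ Cambridge University Press
\publaddr Cambridge
\yr 1990
\endref

\ref\key Da1
\by A. I. Danilenko
\paper $(C,F)$-actions in ergodic theory
\inbook Progr. Math.
\vol 265
\publ Birkh\"auser
\publaddr Basel
\yr 2008 \pages 325--351
\endref

\ref\key Da2
\bysame
\paper Directional recurrence and directional rigidity for infinite measure preserving actions of nilpotent lattices
\jour Erg. Th. \& Dynam. Sys.
\vol 37 \yr 2017 \pages 1841--1861
\finalinfo arXiv:1408.1815
\endref

\ref\key Fa
\by K. J. Falconer
\paper Sets with prescribed projections and Nikodym sets
\jour Proc. London Math. Soc. (3)
\vol 53 \yr 1986 \pages 48--64
\endref

\ref\key JoSa
\by A. S. A. Johnson and A. A. {\c S}ahin
\paper Directional recurrence for infinite measure preserving $\Bbb Z^d$ actions
\jour Erg. Th. \& Dynam. Sys.
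\vol 35 \yr 2015 \pages 2138--2150
\endref

\ref\key Mi
\by J. Milnor
\paper On the entropy geometry of cellular automata
\jour Complex Systems
\vol 2 \yr 1988 \pages 357--385
\endref

\ref\key Ru
\by I. Z. Ruzsa
\paper An analog of Freiman's theorem in groups
\jour Ast\'erisque
\vol 258 \yr 1999 \pages 323--326
\endref

\ref\key Ta
\by M. Talagrand
\paper Sur la mesure de la projection d'un compact et certaines familles de cercles
\jour Bull. Sci. Math. (2)
\vol 104 \yr 1980 \pages 225--231
\endref

\endRefs
\enddocument
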